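\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hq}{/\!\!/}

\begin{document}
\title{Higher holonomy of unparametrised membranes and retracts of strict $n$-groupoids}
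\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, which higher groups have a holonomy that is independent of the parametrisation of the membranes. All flat bundles with a given structure $n$-group have such a holonomy if and only if all of them are induced from strict $n$-groupoids. For a nilpotent Lie $n$-algebra with rational structure constants the only obstruction is an Atiyah class. This proves, up to retracts, a maximality statement suggested by Kapranov, and an example shows that retracts are needed. If a slicing of the membranes is retained, there is no obstruction at all. As an application, we identify the 2-crossed modules whose holonomy can be made independent of parametrisation.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} {\it 53C29 (primary); 18N30, 55P62, 70S15 (secondary)}

\section*{Introduction}

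The holonomy of a connection along a path does not depend on how the path is parametrised. The same holds for surface holonomy with values in a crossed module \cite{BS,FMP1,SW}. In the next dimension this property is lost. Faria Martins and Picken \cite{FMP} constructed a 3-dimensional holonomy for every Lie 2-crossed module, but their surfaces are taken only up to \emph{laminated} homotopy, so they remember how they are sliced into paths. The general constructions in higher dimensions \cite{Ge,BlS,AS,HP} use parametrised simplices.

Kapranov \cite{Ka} defined a holonomy for unparametrised membranes of any dimension, with values in the strict $n$-groupoids (crossed complexes) of Brown and Higgins. He suggested in \cite[\S 0.3]{Ka} that this is the greatest generality in which holonomy can be attached to a membrane with no parametrisation or slicing. The underlying question, of how non-abelian a parametrisation independent holonomy can be, goes back to Teitelboim \cite{Te}. The purpose of this article is to answer it.

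A theorem excluding all other holonomies needs a definition which presupposes no algebraic structure. We test on flat bundles, which any theory of connections has to include. A flat bundle on a manifold $M$ is a map $f\colon M\to Y$, where $Y$ is the classifying space of the structure $n$-group made discrete. A \emph{holonomy} for $f$ assigns a cube in $Y$ to each smooth cube in $M$, compatibly with faces and degeneracies, so as to represent $f$. It is \emph{geometric} if it is unchanged when a cube is reparametrised by a diffeomorphism. We assume no composition laws, no smooth dependence on the cube and no invariance under thin homotopy.

The first obstruction is easy to see. Let $\sigma\colon [0,1]^2\to S^2$ have degree one and be constant outside a small disc. Let $\phi_t$ be an isotopy, supported in a slightly larger disc, which gives the small disc one full turn. The cubes $(z,t)\mapsto\sigma(z)$ and $(z,t)\mapsto\sigma(\phi_t(z))$ have the same faces and are reparametrisations of each other. Together they form the Hopf map, which is therefore invisible to any geometric holonomy.

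The first main result (Theorem \ref{Main}) finds all the obstructions, including torsion ones. Let $Y$ be any connected homotopy $n$-type. \emph{Every flat bundle $M\to Y$ has a geometric holonomy if and only if every such map factors through a strict $n$-groupoid.} The holonomy can then be chosen invariant under all thin homotopies. If $Y$ has countable homotopy groups, the condition says that $Y$ is a homotopy retract of a strict $n$-groupoid. By contrast, every flat bundle has a holonomy invariant under the reparametrisations which preserve the iterated slicing of the cube (Theorem \ref{Sliced}).

The second main result (Theorem \ref{MainLie}) makes the condition computable. \emph{A nilpotent Lie $n$-algebra with rational structure constants has a geometric holonomy if and only if its Atiyah class, taken relative to the degree zero part, vanishes.} For $n\leq5$ this means that the algebra is semiabelian, as Kapranov's remark predicts. For $n=6$ there is a 7-dimensional example which has a geometric holonomy but is not semiabelian, and whose rational homotopy type is not that of any strict groupoid; see \ref{six}.

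It is well known that strict compositions force Whitehead products to vanish \cite{BHS,Si,Ar}; see also \cite{St} on strictification. Those results take strict compositions as given. Cubes modulo diffeomorphism have no evident compositions, since gluing along an unparametrised face is ambiguous, and they have no inverses. Our task is to produce a strict groupoid from invariance alone. We combine the Eckmann--Hilton argument with Segal's bar constructions \cite{Se1,Se2} at a variable base point, and then remove the base point by an induction. The Atiyah class of a dg manifold is due to Mehta, Sti\'enon and Xu \cite{MSX}, and its relation to exponential maps to Seol, Sti\'enon and Xu \cite{SSX}. To this we add an algebraic form of the Riemannian centre of mass \cite{Kr}. Theorem \ref{Sliced} iterates a variant of Morse's parametrisation of curves \cite{Mo}. Whether holonomy separates thin homotopy classes \cite{BL} is a different question, which we do not address.

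Two limitations should be stated. For one individual bundle we obtain a necessary and sufficient condition only when $M\to B\pi_1(M)$ has a section, for example when $M$ is simply connected (Theorem \ref{One}). Also, we claim nothing about theories in which reparametrisations act non-trivially on the values of the holonomy.

\tableofcontents

\section{Strict $n$-groupoids and Lie $n$-algebras}

\subsection{Strict spaces}

\subsubsection{Affine spaces and crossed complexes}

We identify simplicial sets with their realisations. For a discrete group $\pi$, we work in the homotopy theory of $\pi$-spaces, in which the equivariant maps that are weak equivalences are inverted. All factorisations are up to homotopy, and fibres are homotopy fibres. The homotopy quotient of $P$ is $P\hq\pi$. If $Y$ has the trivial action, a $\pi$-map $P\to Y$ is the same as a map $P\hq\pi\to Y$.

Let $C$ be a non-negatively graded chain complex of $\Z[\pi]$-modules, with an augmentation $C\to\Z$. Write $K_1(C)$ for the $\pi$-space of simplices of augmentation $1$ in the Dold--Kan simplicial group of $C$. Its homotopy groups in positive degrees are the $H_k(C)$. We call $C$ \emph{simply connected} if $H_0(C)\to\Z$ is an isomorphism and $H_1(C)=0$.

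\begin{Definition}[Strict space]
A connected space is strict if it is weakly equivalent to the classifying space of a strict $\omega$-groupoid or, equivalently, of a crossed complex.
\end{Definition}

The Postnikov section $\tau_{\leq n}$ of a strict space is the classifying space of a strict $n$-groupoid. We use the following reformulation of results of Whitehead and Brown--Higgins; see \cite{BH} and \cite[Chapter 7]{BHS}.

\begin{Proposition}\label{BH}
The strict spaces are, up to weak equivalence, the spaces $K_1(C)\hq\pi$ with $C$ simply connected.
\end{Proposition}

We recall the two constructions. A chain complex is an abelian group object in strict $\omega$-groupoids, whose nerve is its Dold--Kan group. Take the part of augmentation $1$, multiply by the codiscrete groupoid on $\pi$, and divide by the free action of $\pi$. The result has classifying space $K_1(C)\hq\pi$. Conversely, replace a connected crossed complex by a free one, with fundamental group $\pi$. Its universal cover maps equivariantly to the augmentation $1$ part of the associated chain complex with operators, and this map is an isomorphism on homotopy groups.

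For a simplicial set $P$, let $\Aff(P)=K_1(C_*(P))$. Its simplices are the integer combinations of simplices of $P$ whose coefficients add up to $1$. The inclusion
$$\iota\colon P\to\Aff(P)$$
induces the Hurewicz homomorphisms. If $P$ is a simplicial abelian group, or is of the form $K_1(C)$, then evaluating the combinations gives a natural left inverse of $\iota$.

\begin{Lemma}\label{universal}
Let $M$ be connected, with fundamental group $\pi$ and universal cover $X$. A map $M\to Y$ factors through a strict space if and only if it factors through $M\to\Aff(X)\hq\pi$.
\end{Lemma}
\begin{Proof}
The space $\Aff(X)\hq\pi$ is strict. A map $M\to K_1(C)\hq\pi'$ lifts to a $\pi$-map $X\to K_1(C)$. This factors as $X\to\Aff(X)\to\Aff(K_1(C))\to K_1(C)$.
\end{Proof}

\subsubsection{Removing a base point}

The geometry will give us extensions to $\Aff(P)$ which depend on an auxiliary point of $P$. To record this, let $\Psi(P)$ be the homotopy pushout of
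$$P\times\Aff(P)\xleftarrow{\ \id\times\iota\ }P\times P\xrightarrow{\ \pr_2\ }P.$$
It comes with maps $\rho\colon P\times\Aff(P)\to\Psi(P)$ and $\kappa\colon P\to\Psi(P)$ such that
\begin{equation}\label{rho}
\rho\circ(\id\times\iota)\simeq\kappa\circ\pr_2 .
\end{equation}
Call a $\pi$-space \emph{admissible} if it is simply connected and has countable homotopy groups (equivalently, countable homology groups). If $P$ is admissible, so are $\Aff(P)$ and $\Psi(P)$.

\begin{Lemma}\label{iterate}
Let $Y$ be an $n$-type with trivial $\pi$-action, where $n\geq 1$. Suppose that every $\pi$-map $P\to Y$, with $P$ admissible, factors through $\kappa$. Then every $\pi$-map $f\colon X\to Y$, with $X$ admissible, factors through $\iota$.
\end{Lemma}
\begin{Proof}
For $j\geq1$ we construct an admissible $P_j$ and $\pi$-maps
$$X\xrightarrow{\ i_j\ }P_j\xrightarrow{\ \nu_j\ }\Aff(X),\qquad g_j\colon P_j\to Y,$$
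such that $\nu_ji_j\simeq\iota$, $g_ji_j\simeq f$, and the fibre $F_j$ of $\nu_j$ is $j$-connected. By the Hurewicz theorem we can take $P_1=X$.

Given $P_j$, write $g_j\simeq\hat g\kappa$ with $\hat g\colon\Psi(P_j)\to Y$. Put
$$e=\rho\circ\big(\id,\Aff(i_j)\nu_j\big)\colon P_j\to\Psi(P_j).$$
By (\ref{rho}) we have $e\,i_j\simeq\rho\circ(i_j,\iota i_j)\simeq\kappa i_j$. On the fibre $F_j$ over a point $\iota(y)$, the map $e$ is homotopic to $z\mapsto\rho(z,\iota i_j(y))$. This is null-homotopic, again by (\ref{rho}).

Take the Moore--Postnikov factorisation
$$P_j\to P_{j+1}\to\Psi(P_j)\times\Aff(X)$$
of $(e,\nu_j)$, in which the fibre of the first map is $j$-connected and that of the second is a $j$-type. It is functorial, hence equivariant, and $P_{j+1}$ is admissible. Let $i_{j+1}$ be the composite $X\to P_j\to P_{j+1}$. Let $\nu_{j+1}$ be the projection to $\Aff(X)$, and let $g_{j+1}$ be the projection to $\Psi(P_j)$ followed by $\hat g$. Then $\nu_{j+1}i_{j+1}\simeq\iota$ and $g_{j+1}i_{j+1}\simeq\hat g\kappa i_j\simeq f$.

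Passing to fibres over $\iota(y)$ gives the corresponding Moore--Postnikov factorisation $F_j\to F_{j+1}\to\Psi(P_j)$. So $F_{j+1}$ is $j$-connected, and $\pi_{j+1}(F_{j+1})$ is the image of $\pi_{j+1}(F_j)$ under $e$, which is zero. This completes the induction.

Finally, $\nu_n$ induces an equivalence on $\tau_{\leq n}$. Hence $g_n$ factors through $\nu_n$, and $f$ factors through $\iota$.
\end{Proof}

\subsection{Nilpotent Lie $n$-algebras}

\subsubsection{Semiabelian algebras}

Let $\kk$ be $\Q$ or $\R$. A nilpotent Lie $n$-algebra $\g$ is a finite dimensional nilpotent $L_\infty$-algebra over $\kk$ in degrees $1-n,\dots,0$. We replace it by its minimal model. Its Chevalley--Eilenberg algebra is then a minimal Sullivan algebra
$$R=B\otimes S(V).$$
Here $B$ is the dg subalgebra generated in degree $1$, which is the Chevalley--Eilenberg algebra of the Lie algebra $\g_0$. The graded space $V$ is finite dimensional, in degrees $2,\dots,n$, and $S$ denotes the graded symmetric algebra. For $\kk=\R$, a flat $\g$-connection on $M$ is a dg algebra map $A\colon R\to\Omega(M)$.

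\begin{Definition}[Semiabelian algebra]
A Sullivan algebra containing $B$ is semiabelian if it can be written as $B\otimes S(W)$, with $W$ of finite type in degrees $\geq2$ and $dW\subset B\oplus(B\otimes W)$.
\end{Definition}
Dually, the brackets vanish whenever two arguments have negative degree. For dg Lie algebras this is the condition of \cite{Ka}.

Regarding $R$ as a dg $B$-module, put
$$R^\aff=\mathrm{Sym}_B(R)/(1_R-1)=B\otimes S\big(S^{\geq1}(V)\big).$$
This is a semiabelian Sullivan algebra. (Order the generators of $V$ so that $d$ involves only earlier ones, and order monomials lexicographically, starting from the last generator.) There is a tautological $B$-linear chain map $j\colon R\to R^\aff$, and a dg algebra map $\mu\colon R^\aff\to R$ with $\mu j=\id$.

\subsubsection{The Atiyah class}

Let $TR=R\otimes S(\bar V)$ be the symmetric algebra over $R$ of the module of K\"ahler differentials of $R$ over $B$. Here $\bar V$ is a copy of $V$, in the same degrees. The \emph{weight} of a monomial is its number of barred factors. Let $\xi_0$ be the derivation of degree zero given by
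$$\xi_0(B)=0,\qquad\xi_0(v)=\bar v,\qquad\xi_0(\bar v)=0.$$
The differential of $TR$ is defined by $d\bar v=\xi_0(dv)$. Both $TR$ and the restriction $\xi_0|_R$ are functorial in the dg $B$-algebra $R$.

The commutator $[\xi_0,d]$ vanishes on $R$ and sends $\bar v$ to $\xi_0^2(dv)$, the Hessian of $dv$ in the variables $V$.

\begin{Definition}[Atiyah class]
We denote the class of this cocycle by
$$\At(\g)\in H^1\big(\mathrm{Hom}_R(R\otimes\bar V,\,R\otimes S^2(\bar V))\big).$$
\end{Definition}

Call a derivation $\xi$ of $TR$ a \emph{spray} if it has degree zero, raises weight by one, agrees with $\xi_0$ on $R$ and commutes with $d$. A derivation with the first three properties differs from $\xi_0$ by an $R$-linear map $R\otimes\bar V\to R\otimes S^2(\bar V)$. So $\At(\g)=0$ if and only if there is a spray.

\begin{Proposition}\label{Atiyah}
The following are equivalent:
\begin{enumerate}
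\item $\At(\g)=0$.
\item The map $\mu\colon R^\aff\to R$ has a dg algebra section.
\item $R$ is a retract of a semiabelian algebra, by maps fixing $B$.
\end{enumerate}
If $n\leq5$, they hold if and only if $R$ is semiabelian.
\end{Proposition}
\begin{Proof}
A section of $\mu$ fixes $B$, since $\mu$ is the identity in degree $1$. So 2 implies 3. Suppose that $R\xrightarrow{s}R'\xrightarrow{t}R$ is a retraction as in 3. For suitable generators of $R'$ the Hessian is zero, so the derivation $\xi_0'$ of $TR'$ is a spray. Then $T(t)\,\xi_0'\,T(s)$ is a spray for $R$. So 3 implies 1.

Now let $\xi$ be a spray. It is locally nilpotent, because weight is bounded in each degree. Hence
$$\exp\colon R\otimes_BR\to TR,\qquad r\otimes r'\mapsto r\,e^{\xi}(r'),$$
is a map of dg algebras. Modulo decomposables it sends $v\otimes1$ to $v$ and $1\otimes v$ to $v+\bar v$, so it is an isomorphism. Let $\log\colon R\otimes\bar V\to R\otimes_BR$ be the restriction of its inverse. This is a chain map, linear over the first copy of $R$. The multiplication $R\otimes_BR\to R$ is the weight zero part of $\exp$, so it kills the image of $\log$.

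We now solve the equation for the centre of mass. Let $J\subset R\otimes_BR^\aff$ be the ideal generated by the image of $(1\otimes j)\log$. It is a dg ideal, generated by the elements $u_v=(1\otimes j)\log(\bar v)$, where $v$ runs through a basis of $V$. Modulo decomposables, $u_v$ equals $-v\otimes1$ plus a linear combination of generators of $R^\aff$. Thus the $u_v$ freely generate $R\otimes_BR^\aff$ over $R^\aff$, and we get a dg algebra map
$$s\colon R\to(R\otimes_BR^\aff)/J\cong R^\aff.$$
The map $r\otimes r'\mapsto r\mu(r')$ kills $J$, and therefore $\mu s=\id$. So 1 implies 2.

Finally, let $n\leq5$ and let $\xi$ be a spray. For degree reasons $\xi(\bar v)$ is a quadratic expression, with coefficients in $B$, in barred generators of degrees $2$ and $3$. For the same reason $\xi$ kills these barred generators. Let $\gamma_v\in R$ be obtained from $\xi(\bar v)$ by erasing the bars. The new generators $v'=v-\gamma_v/2$ satisfy $\xi^2(v')=0$. Hence $\xi$ is the derivation $\xi_0$ for these generators, and $\xi^2(dv')=0$. Applying $\xi^2$ and erasing bars multiplies a term of length $k$ in the $v'$ by $k(k-1)$. So $dv'$ has no term of length $\geq2$.
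\end{Proof}

\begin{Example}\label{connected}
If $\g_0=0$ then $\At(\g)=0$ only when $d=0$. Indeed, suppose that the shortest terms of $d$ have length $k\geq2$. The Hessian has non-zero terms with $k-2$ unbarred factors, whereas all terms of a coboundary have at least $k-1$.
\end{Example}

\subsubsection{Integration}\label{integration}

For a commutative dg algebra $R'$, let $\langle R'\rangle$ be the simplicial set of dg algebra maps $R'\to\Omega(\Delta^\bullet)$. We use rational polynomial forms if $\kk=\Q$, and smooth forms if $\kk=\R$. We need the following standard facts \cite{Su,BG,Ge}.
\begin{itemize}
\item $\langle R\rangle$ is a connected $n$-type, whose homotopy groups are dual to the generators of $R$. Its fundamental group is $G=\exp(\g_0)$, made discrete.
\item Homotopy classes of maps $Z\to\langle R\rangle$ correspond to homotopy classes of dg algebra maps $R\to\Omega(Z)$. In particular, for $\kk=\R$, a flat connection $A$ on $M$ has a classifying map $f_A\colon M\to\langle R\rangle$, and every homotopy class arises in this way.
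\item If $R'$ is a rational Sullivan algebra of finite type, then $R'\otimes\kk\to\Omega(\langle R'\rangle)$ is a quasi-isomorphism.
\end{itemize}

Embed $B$, as the left invariant forms, in the algebra $\Omega_{\rm pol}(G)$ of polynomial forms on $G$. Put
$$\tilde R=\Omega_{\rm pol}(G)\otimes_BR,\qquad\tilde R^\aff=\Omega_{\rm pol}(G)\otimes_BR^\aff.$$
A map from $\tilde R$ to the forms on a simplex or cube is a flat connection, together with a $G$-valued function $g$ such that $g^{-1}dg$ is its 1-form part. The group $G$ acts freely and transitively on the choices of $g$. So $\langle R\rangle=\langle\tilde R\rangle/G$, and likewise for $R^\aff$.

Let $C$ be the chain complex of $G$-modules dual to $\tilde R$. Evaluation at $1\in\tilde R$ is a map $C_0\to\kk$, and we replace $C_0$ by the inverse image of $\Z$. Composing with $j$ and integrating over the faces of a simplex gives a $G$-map
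\begin{equation}\label{int}
\langle\tilde R^\aff\rangle\to K_1(C).
\end{equation}

\begin{Lemma}\label{model}
The map (\ref{int}) is a weak equivalence, and $\langle R^\aff\rangle\simeq K_1(C)\hq G$ is strict. If $\kk=\Q$, then $\langle R^\aff\rangle\simeq\Aff(\langle\tilde R\rangle)\hq G$ as spaces under $\langle R\rangle$.
\end{Lemma}
\begin{Proof}
Let $F=R\otimes_B\kk$, a simply connected Sullivan algebra. Evaluation at $1\in G$ gives a quasi-isomorphism $\tilde R\to F$, so $C$ is simply connected. The spaces $\langle\tilde R\rangle$ and $\langle\tilde R^\aff\rangle$ fibre over the contractible space $\langle\Omega_{\rm pol}(G)\rangle$, with fibres $\langle F\rangle$ and $\langle F^\aff\rangle$. We may therefore replace $\tilde R$ by $F$.

Now $\langle F^\aff\rangle$ consists of the chain maps $F\to\Omega(\Delta^\bullet)$ preserving $1$. The space $K_1(C)$ consists of the same kind of maps into normalised simplicial cochains. Integration is an equivalence between them, by the de Rham theorem. For $\kk=\Q$, integration also gives isomorphisms $H_k(\langle F\rangle;\Z)\to H^k(F)^*$ for $k\geq1$, because $\langle F\rangle$ is a simply connected rational space with model $F$. So the $G$-map $\Aff(\langle\tilde R\rangle)\to K_1(C)$ is an equivalence as well.
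\end{Proof}

\subsubsection{Example: a retract of a strict space which is not strict}\label{six}

Let $B$ be the exterior algebra on closed generators $e_1,\dots,e_4$, and put $\alpha=e_1e_2e_3$ and $\beta=e_1e_2e_4$. Define $R=B\otimes S(x,y,z)$, with $|x|=|y|=2$ and $|z|=6$, by
$$dx=\alpha,\qquad dy=\beta,\qquad dz=\alpha y^2.$$
Since $\alpha\beta=0$, we have $d^2=0$. This is a nilpotent Lie 6-algebra of dimension $7$.

\begin{Proposition}\label{notstrict}
This algebra has zero Atiyah class and is not semiabelian. For $\kk=\Q$, the space $\langle R\rangle$ is a retract of a strict space but is not strict.
\end{Proposition}
\begin{Proof}
Adjoin a closed generator $w$ of degree $4$. The generators $w'=w+y^2$ and $z'=z+xw$ satisfy $dw'=2\beta y$ and $dz'=\alpha w'$. So $R\otimes S(w)$ is semiabelian, and it retracts onto $R$. By Proposition \ref{Atiyah} and Lemma \ref{model}, the Atiyah class vanishes and $\langle R\rangle$ is a retract of a strict space.

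The cocycle $\alpha y^2$ is not exact in $B\otimes S(x,y)$. Indeed $B$ vanishes above degree $4$, so every coboundary of degree $7$ has the form $\alpha\,\partial_xc+\beta\,\partial_yc$, for a cubic polynomial $c(x,y)$. We cannot have both $\partial_xc=y^2$ and $\partial_yc=0$.

If $R$ were semiabelian, some generator $z''$ of degree $6$ would satisfy $dz''\in B^1z''$, since $B^5=B^7=0$. As $z$ does not occur in $dz''$, we would get $dz''=0$. Then $\alpha y^2$ would be exact.

Suppose that $\kk=\Q$ and $\langle R\rangle\simeq K_1(C')\hq\pi$, with $C'$ simply connected. Then $\pi=\Q^4$, and the homology of $C'$ consists of the trivial modules $\Z$, $\Q^2$ and $\Q$ in degrees $0$, $2$ and $6$. The complex $C'$ is an extension of $\tau_{\leq2}C'$ by $\Q[6]$, classified by an element of the middle term of the exact sequence
$$H^7(\pi;\Q)\to\mathrm{Ext}^7_{\Z[\pi]}(\tau_{\leq2}C',\Q)\to H^5(\pi;\Q^2).$$
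The outer terms vanish. So $\langle R\rangle\simeq\tau_{\leq2}\langle R\rangle\times K(\Q,6)$. This is impossible, since the last $k$-invariant of $\langle R\rangle$ is $[\alpha y^2]\neq0$.
\end{Proof}

\section{The complex of unparametrised cubes of a smooth manifold}

Manifolds are connected, second countable and without boundary. We put $I=[0,1]$. Throughout this section $M$ is a manifold with fundamental group $\pi$ and universal cover $X$.

\subsection{Reparametrisations and thin homotopies}

Let $\mathcal S(M)$ be the cubical set of smooth maps $I^k\to M$, with the usual faces and degeneracies. Evaluation $\ev\colon|\mathcal S(M)|\to M$ is a weak equivalence. The faces of $I^k$ include its vertices and $I^k$ itself.

\begin{Definition}[Reparametrisation, thin homotopy]
A reparametrisation is a diffeomorphism of $I^k$ mapping each face onto itself. A thin homotopy is a smooth map $I^k\times I\to M$ whose restriction to $F\times I$ has rank at most $\dim F$, for each face $F$ of $I^k$.
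\end{Definition}

Both equivalence relations so generated are compatible with faces and degeneracies. If $\phi$ is a reparametrisation, then $\sigma((1-s)t+s\phi(t))$ is a thin homotopy from $\sigma$ to $\sigma\phi$. We thus have quotient cubical sets
$$\mathcal S(M)\to\mathcal U(M)\to\mathcal T(M),$$
by reparametrisations and by thin homotopies respectively. Both relations fix vertices. So $\pi$ acts freely on $\mathcal U(X)$ and $\mathcal T(X)$, with quotients $\mathcal U(M)$ and $\mathcal T(M)$. We identify $X$ with $|\mathcal S(X)|$ by means of $\ev$.

This section is devoted to the following result.

\begin{Theorem}\label{Key}
In the homotopy theory of $\pi$-spaces:
\begin{enumerate}
\item The map $\iota\colon X\to\Aff(X)$ factors through $X\to|\mathcal T(X)|$.
\item The map $X\to|\mathcal U(X)|$ factors through $\kappa\colon X\to\Psi(X)$.
\end{enumerate}
\end{Theorem}

\begin{Proof}[Proof of part 1]
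Let $\mathbf I_*(X)$ be the complex of compactly supported integral currents. Integration is an equivariant quasi-isomorphism from the normalised chains of $\mathcal S(X)$ to $\mathbf I_*(X)$; see \cite{FF}. A thin homotopy and its side faces define zero currents. By Stokes' theorem its two ends define the same current. Integration therefore factors through the chains of $\mathcal T(X)$, and the composite
$$\Aff(X)\to\Aff(|\mathcal T(X)|)\to K_1(\mathbf I_*(X))$$
is an equivalence. So the first map has an equivariant left inverse. Compose this with $\iota\colon|\mathcal T(X)|\to\Aff(|\mathcal T(X)|)$.
\end{Proof}

\subsection{The commutative monoid of bubbles}

Fix a smooth simplex $x\colon\Delta^m\to X$, to be thought of as a variable base point.

\begin{Definition}[Bubble]
An $r$-bubble at $x$ is a smooth map $w\colon\Delta^m\times\Delta^r\times\R^2\to X$ such that $w(u,v,z)=x(u)$ for $z$ outside some compact set. It is supported in an open set $Q\subset\R^2$ if this compact set can be chosen inside $Q$.
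\end{Definition}

Let $\Gc(Q)$ be the group of time-one maps of isotopies of $\R^2$ which start at the identity and have compact support in $Q$. It acts on bubbles by precomposition. Let $A_{x,r}$ be the set of $r$-bubbles at $x$ modulo $\Gc(\R^2)$. Bubbles $w$ and $w'$ with disjoint supports can be superposed, giving a bubble $w\sqcup w'$.

\begin{Lemma}\label{monoid}
For any open rectangle $Q$, each element of $A_{x,r}$ has a representative supported in $Q$, which is unique up to $\Gc(Q)$. There is a commutative monoid structure on $A_{x,r}$ such that $[w]+[w']=[w\sqcup w']$ whenever $w$ and $w'$ are supported in disjoint open rectangles.
\end{Lemma}
\begin{Proof}
Any compact set can be moved into $Q$, which gives existence. Suppose that $w$ and $w'=w\phi$ are supported in $Q$, with $\phi\in\Gc(\R^2)$. Choose a diffeomorphism $e\colon\R^2\to Q$ which is the identity on a closed rectangle containing both supports. Then $e\phi e^{-1}$ extends by the identity to an element of $\Gc(Q)$, and it carries $w$ to $w'$.

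It follows that each ordered pair of disjoint open rectangles defines a binary operation on $A_{x,r}$. Shrinking the rectangles does not change it. Any two ordered pairs of small squares with disjoint closures are related by an element of $\Gc(\R^2)$. So the operation is independent of the pair, and in particular it is commutative. Three squares in a row give associativity, and the bubble with empty support is a unit.
\end{Proof}

These monoids form a simplicial monoid $A_x$. It is natural with respect to the faces of $x$ and the action of $\pi$.

\subsection{Two double bar constructions}

We write $\|\cdot\|$ for the realisation which uses only face maps. It preserves levelwise weak equivalences, and for simplicial sets it is equivalent to the usual realisation \cite{ERW}. Let $\Nc_p$ be the set of sequences $a=(a_0<\dots<a_p)$ of integers. The faces of $\Nc$ delete an entry.

\begin{Lemma}\label{unravel}
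For any simplicial space $W$, the projection $\|p\mapsto\Nc_p\times W_p\|\to\|W\|$ is a weak equivalence.
\end{Lemma}
\begin{Proof}
Both sides preserve homotopy colimits in $W$, so we may take for $W$ the simplicial set $\Delta[k]$. The left side is then the order complex of $\Z\times\{0,\dots,k\}$, where $(a,i)<(a',i')$ means that $a<a'$ and $i\leq i'$. This poset is directed, hence contractible.
\end{Proof}

For $a\in\Nc_p$ and $b\in\Nc_q$ put $Q_{ij}=(a_{i-1},a_i)\times(b_{j-1},b_j)$. Define
\begin{align*}
D_{x;p,q,r}&=\big\{(a,b,w)\colon w\textrm{ is an $r$-bubble at $x$ supported in }\textstyle\bigcup Q_{ij}\big\},\\
E_{x;p,q,r}&=\Nc_p\times\Nc_q\times(A_{x,r})^{p\times q}.
\end{align*}
The faces in the $p$ and $q$ directions delete a grid line. In $D$, deleting an inner line leaves $w$ unchanged, and deleting an outer line discards the part of $w$ next to it. In $E$ the corresponding faces add two adjacent rows or columns of the matrix, or discard an outer one. Let $D_x$ and $E_x$ be the realisations $\|\cdot\|$ in all three directions.

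Taking the class of $w$ in each $Q_{ij}$ gives a map $D_x\to E_x$. By Lemma \ref{monoid} it is surjective on cells, and the cells over a given one form an orbit of $\prod\Gc(Q_{ij})$.

Let $H_x$ be the usual realisation of $(p,q,r)\mapsto(A_{x,r}^{\rm gp})^{p\times q}$, where ${\rm gp}$ denotes group completion. This is the realisation of a simplicial abelian group.

\begin{Lemma}\label{EH}
The natural map $E_x\to H_x$ is a weak equivalence.
\end{Lemma}
\begin{Proof}
Lemma \ref{unravel} removes the two factors $\Nc$. For fixed $q$ and $r$ we are left with the map from the nerve of the commutative monoid $(A_{x,r})^q$ to the nerve of its group completion. This is a weak equivalence for every discrete commutative monoid.
\end{Proof}

\subsubsection{From cells to cubes}

The simplex $\Delta^p$ has a standard subdivision into cubes, one for each pair $\emptyset\neq S\subset T\subset\{0,\dots,p\}$. The point $(c_i)\in I^{T\setminus S}$ of this cube has barycentric coordinates proportional to $1$ on $S$, to $c_i$ on $T\setminus S$, and to $0$ elsewhere. Its vertices are the barycentres of the faces $S'$ with $S\subset S'\subset T$. We give products of simplices the product subdivision.

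For $a\in\Nc_p$, let $\lambda_a\colon\Delta^p\to[a_0,a_p]$ be the function which takes the value $a_{\max S'}$ at the barycentre of $S'$, and on each cube is affine in each coordinate $c_i$ separately. It is non-decreasing in each $c_i$. These functions are compatible with faces.

A cell $(a,b,w)$ of $D_x$ defines a map
\begin{equation}\label{cell}
\begin{gathered}
\Delta^m\times\Delta^r\times\Delta^p\times\Delta^q\to X,\\
(u,v,y,y')\mapsto w\big(u,v,\lambda_a(y),\lambda_b(y')\big).
\end{gathered}
\end{equation}
Its restriction to each cube of the subdivision is an element of $\mathcal S(X)$. These restrictions fit together to give a map
$$\Phi_x\colon\Delta^m\times D_x\to|\mathcal S(X)|,$$
compatible with the faces of $x$ and the action of $\pi$.

\begin{Lemma}\label{descend}
The composite of $\Phi_x$ with $|\mathcal S(X)|\to|\mathcal U(X)|$ descends to $\Delta^m\times E_x$.
\end{Lemma}
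\begin{Proof}
Let $\phi\in\Gc(Q_{ij})$. We must show that replacing $w$ by $w\phi$ changes each cube of (\ref{cell}) by a reparametrisation.

Let $C$ be a cube of $\Delta^p$ and let $\lambda=\lambda_a|_C$. The vector field $Z=\sum c_k(1-c_k)\partial_k$ is tangent to all faces of $C$. Suppose that $Z\lambda$ vanishes at a point in the interior of a face $F$. All terms of $Z\lambda$ are non-negative, so $\partial_k\lambda$ vanishes there for each coordinate $c_k$ of $F$. A non-negative function on $F$ which is affine in each variable, and vanishes at an interior point, is zero. Hence $\lambda$ is constant on $F$, and its value is an entry of $a$.

Therefore $\hat Z=Z/(Z\lambda)$ is smooth on $\lambda^{-1}(a_{i-1},a_i)$, is tangent to the faces, and satisfies $\hat Z\lambda=1$. Define $\lambda'$ and $\hat Z'$ in the same way on a cube $C'$ of $\Delta^q$.

Let $(\zeta^1_t,\zeta^2_t)$ be a time-dependent vector field with compact support in $Q_{ij}$ which generates $\phi$. The field
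$$\zeta^1_t(\lambda,\lambda')\,\hat Z+\zeta^2_t(\lambda,\lambda')\,\hat Z'$$
extends by zero to a smooth field on $C\times C'$, tangent to all faces. Its time-one map $\hat\phi$ is a reparametrisation, and $(\lambda\times\lambda')\hat\phi=\phi(\lambda\times\lambda')$. Now take the product of $\hat\phi$ with the identity of the remaining factors.
\end{Proof}

\begin{Lemma}\label{deloop}
The map $D_x\to\Map(\Delta^m,X)$ adjoint to $\ev\circ\Phi_x$ is a weak equivalence.
\end{Lemma}
\begin{Proof}
Put $Z=\Map(\Delta^m,X)$, a simply connected space with base point $x$. Let $\bar\Delta^p$ be $\Delta^p$ with all its vertices identified, and consider the bisimplicial space
$$Z_{p,q}=\Map_*(\bar\Delta^p\wedge\bar\Delta^q,Z).$$
Restriction to the products of edges $[i-1,i]\times[j-1,j]$ is an equivalence $Z_{p,q}\to(\Omega^2Z)^{p\times q}$. By smooth approximation, the simplicial set of bubbles supported in one rectangle is weakly equivalent to $\Omega^2Z$. The function $\lambda_a$ maps the edge $[i-1,i]$ to $[a_{i-1},a_i]$, preserving the end points. Hence, for fixed $p$ and $q$, formula (\ref{cell}) gives a weak equivalence
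$$\|D_{x;p,q,\bullet}\|\to\Nc_p\times\Nc_q\times Z_{p,q}.$$
By Lemma \ref{unravel}, it remains to see that evaluation $\|Z_{\bullet,\bullet}\|\to Z$ is a weak equivalence.

For a connected pointed space $W$, evaluation $\|\Map_*(\bar\Delta^\bullet,W)\|\to W$ is the usual equivalence $B\Omega W\simeq W$; see \cite{Se2}. Apply this first to $W=\Map_*(\bar\Delta^q,Z)\simeq(\Omega Z)^q$, which is connected, and then to $W=Z$.
\end{Proof}

\subsection{The end of the proof of Theorem \ref{Key}}

If $F_x$ is a family of spaces, natural for the faces of $x$ and for $\pi$, put
$$\int F=\Big\|m\mapsto\coprod_{x\colon\Delta^m\to X}F_x\Big\|.$$
This is a $\pi$-space, and the construction preserves weak equivalences of families. For a constant family with value a $\pi$-space $F$, it is equivalent to $X\times F$.

Lemma \ref{deloop} gives natural equivalences $D_x\to\Map(\Delta^m,X)\leftarrow X$, the second being the inclusion of the constant maps. They identify
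$$\int D\to\int\Aff(D)\qquad\textrm{with}\qquad\id\times\iota\colon X\times X\to X\times\Aff(X).$$
They also identify the map $\int D\to|\mathcal S(X)|\simeq X$ defined by the $\Phi_x$ with $\pr_2$.

Since $H_x$ is an abelian group, the map $D_x\to H_x$ factors naturally as $D_x\to\Aff(D_x)\to\Aff(H_x)\to H_x$. By Lemmas \ref{EH} and \ref{descend} we obtain a $\pi$-map
$$X\times\Aff(X)\simeq\int\Aff(D)\to\int H\xleftarrow{\ \simeq\ }\int E\to|\mathcal U(X)|.$$
Its composite with $\id\times\iota$ is $\int D\to\int E\to|\mathcal U(X)|$. By Lemma \ref{descend} this is $\pr_2$ followed by $X\to|\mathcal U(X)|$. We thus get a map from the homotopy pushout $\Psi(X)$, which proves part 2. \rule{0.5em}{0.5em}

\section{Geometric holonomy}

Let $Y$ be a connected space. We refer to a map $f\colon M\to Y$ from a manifold as a flat bundle.

\begin{Definition}[Holonomy]
A holonomy for $f$ assigns a continuous map $h(\sigma)\colon I^k\to Y$ to each smooth cube $\sigma\colon I^k\to M$. It must commute with faces and degeneracies, and the resulting map $|\mathcal S(M)|\to Y$ must be homotopic to $f\circ\ev$. It is geometric if $h(\sigma\phi)=h(\sigma)$ for all reparametrisations $\phi$. It is thin if it takes equal values on thinly homotopic cubes.
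\end{Definition}

Any cubical map from $\mathcal S(M)$ to a cubical set with realisation $Y$, such as the cubical nerve of a higher groupoid of any kind, gives a holonomy in this sense. A geometric holonomy for $f$ exists exactly when $f$ factors through $|\mathcal U(M)|$, and a thin one exactly when $f$ factors through $|\mathcal T(M)|$.

\subsection{Holonomy based on an arbitrary $n$-group}

\begin{Theorem}\label{Main}
Let $Y$ be a connected $n$-type, where $1\leq n<\infty$. The following are equivalent:
\begin{enumerate}
\item Every flat bundle $M\to Y$, on every manifold, has a geometric holonomy.
\item Every flat bundle $M\to Y$ has a thin holonomy.
\item Every flat bundle $M\to Y$ factors through the classifying space of a strict $n$-groupoid.
\end{enumerate}
If $Y$ has countable homotopy groups, these hold if and only if $Y$ is a homotopy retract of the classifying space of a strict $n$-groupoid.
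\end{Theorem}
\begin{Proof}
Clearly 2 implies 1. Under 3, a flat bundle factors through $\Aff(X)\hq\pi$, by Lemma \ref{universal}. By part 1 of Theorem \ref{Key} it then factors through $|\mathcal T(X)|\hq\pi\simeq|\mathcal T(M)|$. So 3 implies 2.

Any connected space with countable homotopy groups receives an $(n+2)$-connected map from a manifold. Indeed, it is weakly equivalent to a countable CW complex. The $(n+2)$-skeleton of this is homotopy equivalent to a locally finite polyhedron of finite dimension \cite{Wh1}, and hence to an open subset of a Euclidean space.

Assume 1, and let $\pi$ be a countable group. We check the hypothesis of Lemma \ref{iterate}. Let $g\colon P\to Y$ be a $\pi$-map with $P$ admissible. Choose an $(n+2)$-connected map $M'\to P\hq\pi$ from a manifold, with universal cover $X'$. The composite $M'\to Y$ has a geometric holonomy. So the $\pi$-map $X'\to Y$ factors through $|\mathcal U(X')|$, and hence through $\Psi(X')$, by part 2 of Theorem \ref{Key}. The maps $X'\to P$ and $\Psi(X')\to\Psi(P)$ induce equivalences on $\tau_{\leq n}$. Since $Y$ is an $n$-type, $g$ factors through $\Psi(P)$.

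Lemma \ref{iterate} now shows that any flat bundle $M\to Y$ factors through $\Aff(X)\hq\pi$, and so through its $n$th Postnikov section. This proves 3.

If $Y$ has countable homotopy groups, apply 3 to an $(n+2)$-connected map $M\to Y$ and pass to $\tau_{\leq n}$. This exhibits $Y$ as a retract. Conversely, a retract plainly satisfies 3.
\end{Proof}

By Proposition \ref{notstrict}, ``homotopy retract of'' cannot be replaced by ``equivalent to''. For an individual bundle we have the following, in which $Y$ need not be truncated.

\begin{Theorem}\label{One}
Suppose that $M\to B\pi_1(M)$ has a homotopy section, as it does when $\pi_1(M)$ is trivial or free. A flat bundle $f\colon M\to Y$ has a geometric holonomy if and only if it factors through a strict space. For simply connected $M$, this means that $f$ factors through
$$M\to\Aff(M)\simeq\prod_{k\geq2}K(H_k(M;\Z),k).$$
\end{Theorem}
\begin{Proof}
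Sufficiency is proved as before. A geometric holonomy gives, by Theorem \ref{Key}, a $\pi$-map $X\times\Aff(X)\to Y$ whose restriction to $X\times X$ is $f\circ\pr_2$. A section is a $\pi$-map from a contractible space to $X$. Inserting it in the first variable factors $X\to Y$ equivariantly through $\Aff(X)$.
\end{Proof}

Thus, on a simply connected manifold, a flat bundle with a geometric holonomy is induced from a collection of flat abelian higher gerbes.

\subsection{Holonomy based on a Lie $n$-algebra}

\begin{Theorem}\label{MainLie}
Let $\g$ be a real nilpotent Lie $n$-algebra with rational structure constants, and let $R$ be its Chevalley--Eilenberg algebra. The following are equivalent:
\begin{enumerate}
\item For every flat $\g$-connection $A$ on every manifold $M$, the flat bundle $f_A\colon M\to\langle R\rangle$ has a geometric holonomy.
\item $\At(\g)=0$.
\item $R$ is a retract of a semiabelian algebra, by maps fixing $B$.
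\item There is a single rule $h$, assigning a cube of $\langle R\rangle$ to each flat $\g$-connection on a cube and invariant under reparametrisations, such that $\sigma\mapsto h(\sigma^*A)$ is a holonomy for $f_A$, for all $M$ and $A$.
\end{enumerate}
For $n\leq5$ they hold if and only if $\g$ is semiabelian. For $n\geq 6$ this last equivalence fails. Rationality is used only to deduce 2 from 1.
\end{Theorem}
\begin{Proof}
The equivalence of 2 and 3, and the statements about $n$, are Propositions \ref{Atiyah} and \ref{notstrict}. Clearly 4 implies 1.

Assume 1. By \ref{integration}, the $n$-type $\langle R\rangle$ satisfies the first condition of Theorem \ref{Main}. Write $R=R_\Q\otimes\R$, and let $c\colon\langle R_\Q\rangle\to\langle R\rangle$ correspond to the identity of $R$. Choose an $(n+2)$-connected map $M\to\langle R_\Q\rangle$ from a manifold. Its composite with $c$ factors through $\Aff(X)\hq\pi$. Since $\langle R\rangle$ is an $n$-type, Lemma \ref{model} shows that $c$ factors through $\langle R_\Q\rangle\to\langle R_\Q^\aff\rangle$.

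By the facts recalled in \ref{integration}, this gives a dg algebra map $s\colon R\to R^\aff$ with $\mu s$ homotopic to the identity. As $\mu$ is surjective and $R$ is a Sullivan algebra, the homotopy lifts, and we may take $\mu s=\id$. So 2 holds, by Proposition \ref{Atiyah}.

Assume 2, and let $s$ be a section of $\mu$. Let $\mathcal F$ and $\tilde{\mathcal F}$ be the cubical sets of dg algebra maps from $R$ and from $\tilde R$ to $\Omega(I^\bullet)$, taken modulo reparametrisations. These fix vertices, so $G$ acts freely on $\tilde{\mathcal F}$, with quotient $\mathcal F$. The integral of a form over $I^k$ is invariant under reparametrisations. Integration therefore defines an augmented $G$-equivariant chain map from the normalised chains of $\tilde{\mathcal F}$ to the complex $C$ of \ref{integration}. This gives a $G$-map $|\tilde{\mathcal F}|\to K_1(C)$. Let $h$ be a continuous map representing
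$$|\mathcal F|\simeq|\tilde{\mathcal F}|\hq G\to K_1(C)\hq G\simeq\langle R^\aff\rangle\xrightarrow{\ \langle s\rangle\ }\langle R\rangle.$$

Given $(M,A)$, the local solutions $g$ of \ref{integration} form a covering space of $M$ with group $G$, on which the elements of $\tilde R$ define differential forms. Consider the two maps
$$|\mathcal S(M)|\to|\mathcal F|\to K_1(C)\hq G,\qquad M\xrightarrow{\ \langle\mu\rangle f_A\ }\langle R^\aff\rangle\simeq K_1(C)\hq G.$$
Both are induced by integrating these forms over smooth chains of the covering space, cubical in one case and simplicial in the other. Both chain maps factor through the same map on integral currents, so the two maps are homotopic. Since $\langle s\rangle\langle\mu\rangle=\id$, the rule $\sigma\mapsto h(\sigma^*A)$ is a holonomy for $f_A$.
\end{Proof}

For instance, Example \ref{connected} rules out a geometric holonomy for the system $dG_4=0$, $dG_7=G_4\wedge G_4$ of eleven-dimensional supergravity.

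\subsection{Holonomy of sliced membranes}

Call a reparametrisation $\phi=(\phi_1,\dots,\phi_k)$ \emph{triangular} if each $\phi_i$ depends only on $t_i,\dots,t_k$. These are the reparametrisations which preserve the slicing of a cube into paths, paths of paths, and so on. For $k=2$ they reparametrise the individual paths of a family, and the family itself, as the laminated homotopies of \cite{FMP} allow.

\begin{Theorem}\label{Sliced}
Every flat bundle $f\colon M\to Y$, for any $Y$, has a holonomy invariant under all triangular reparametrisations.
\end{Theorem}
\begin{Proof}
Choose a bounded metric on $M$. For a continuous path $\gamma$ put
$$\ell_j(\gamma,t)=\max_{0\leq t_0\leq\dots\leq t_j\leq t}\ \sum_{i=1}^j\mathrm{dist}\big(\gamma(t_{i-1}),\gamma(t_i)\big),\qquad\ell=\sum_{j\geq1}2^{-j}\ell_j.$$
The function $\ell$ is continuous in $(\gamma,t)$, for the uniform topology, and is non-decreasing in $t$. It satisfies $\ell(\gamma\psi,t)=\ell(\gamma,\psi(t))$ for increasing homeomorphisms $\psi$ of $I$.

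If $t<t'$ and $\ell(\gamma,t)=\ell(\gamma,t')$, then $\gamma$ is constant on $[t,t']$. Otherwise there is $c>0$ with $\ell_{j+2}(\gamma,t)=\ell_{j+2}(\gamma,t')\geq\ell_j(\gamma,t)+c$ for all $j$. But $\ell_j(\gamma,t)=o(j)$, by uniform continuity.

For $\epsilon\in I$ put $\ell^\epsilon(\gamma,t)=(1-\epsilon)\ell(\gamma,t)+\epsilon t$. Define a path $P_\epsilon\gamma$ by
$$(P_\epsilon\gamma)(u)=\gamma(t)\quad\textrm{whenever}\quad\ell^\epsilon(\gamma,t)=u\,\ell^\epsilon(\gamma,1).$$
This is well defined by the previous paragraph. It is continuous in $(\epsilon,\gamma,u)$, because $I$ is compact and the equation for $t$ is preserved under limits. The operator $P_\epsilon$ preserves end points and constant paths. Moreover $P_1=\id$ and $P_0(\gamma\psi)=P_0\gamma$.

For a cube $\sigma$, let $\Lambda_\epsilon(\sigma)$ be the result of applying $P_\epsilon$ in the variable $t_1$, then in $t_2$, and so on. This commutes with faces and degeneracies, and $\Lambda_1=\id$. Hence $h(\sigma)=f\circ\Lambda_0(\sigma)$ is a holonomy for $f$.

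Let $\phi$ be triangular. Applying $P_0$ in the first variable to $\sigma\phi$ gives $\sigma'\circ(t_1,\phi_2,\dots,\phi_k)$, where $\sigma'$ is the result for $\sigma$. The next step removes $\phi_2$ in the same way, and after $k$ steps we get $\Lambda_0(\sigma\phi)=\Lambda_0(\sigma)$.
\end{Proof}

\section{An application: Wilson spheres and 2-crossed modules}

\subsection{Wilson sphere observables}

The Wilson $k$-sphere observable of a flat bundle $f\colon M\to Y$ is the homomorphism $f_*\colon\pi_k(M)\to\pi_k(Y)$. It never depends on the parametrisation of the whole sphere. The next result says which spheres can be detected by assembling unparametrised pieces.

\begin{Corollary}\label{Wilson}
Let $M$ be any manifold and let $k\geq2$. An element of $\pi_k(M)$ has trivial Wilson observable for all flat bundles with a geometric holonomy if and only if it is null-homologous, with integer coefficients, in the universal cover $X$.
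\end{Corollary}
\begin{Proof}
A geometric holonomy pulls back to $X$. By Theorem \ref{One}, the map $\pi_k(X)\to\pi_k(Y)$ then factors through $H_k(X;\Z)$. Conversely, the flat bundle $M\to\Aff(X)\hq\pi$ has a geometric holonomy, by Theorem \ref{Key}, and its observable is the Hurewicz homomorphism of $X$.
\end{Proof}

\subsection{The case of dimension three}

A 2-crossed module of groups $(L\xrightarrow{\delta}E\xrightarrow{\partial}G,\{,\})$, for example the one underlying a Lie 2-crossed module, is the Moore complex of a simplicial group \cite{Co}. The classifying space $Y$ of this simplicial group is a 3-type, with $\pi_2(Y)=\ker\partial/\mathrm{im}\,\delta$ and $\pi_3(Y)=\ker\delta$. Composition with the Hopf map sends the class of $e\in\ker\partial$ to $[s_0e,s_1e]^{\pm1}$; see \cite{Kan}. By the formula for the Peiffer lifting in \cite{Co}, this is $\{e,e\}^{\pm1}$.

\begin{Theorem}
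For a 2-crossed module with classifying space $Y$, the following are equivalent:
\begin{enumerate}
\item Every flat bundle $M\to Y$ has a geometric holonomy.
\item $\{e,e\}=1$ for all $e\in\ker\partial$.
\item $Y$ is equivalent to the classifying space of a strict 3-groupoid.
\end{enumerate}
\end{Theorem}
\begin{Proof}
Corollary \ref{Wilson}, applied to the Hopf class of $M=S^2$, shows that 1 implies 2. Under 2, the first map in Whitehead's exact sequence \cite{Wh2}
$$\Gamma(\pi_2(Y))\to\pi_3(Y)\to H_3(\tilde Y;\Z)\to0$$
is zero. The Hurewicz maps of the universal cover $\tilde Y$ are then isomorphisms in degrees $2$ and $3$. So $Y\to\tau_{\leq3}\big(\Aff(\tilde Y)\hq\pi_1(Y)\big)$ is an equivalence, which gives 3. Finally, 3 implies 1 by Theorem \ref{Main}.
\end{Proof}

Consider the 2-crossed module $\mathrm{GL}(A)$ of \cite{FMP}, which governs representations up to homotopy on a chain complex $A$. If $A$ has zero differential, then $\ker\partial$ consists of all maps $s$ of degree one, and $\{s,s\}=s^2$. So condition 2 fails as soon as $A$ is non-zero in three consecutive degrees. In this case the dependence on slicing in \cite{FMP} cannot be removed by any other construction of the holonomy, or by passing to an equivalent model of the structure 3-group.

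\end{document}
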